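\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zpt}{\mathbb{Z}/p^t}
\newcommand{\rk}{\operatorname{rank}_{\Zpt}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lm}{\triangleleft}
\newcommand{\rtm}{\triangleright}

\begin{document}

\title{Irregular growth of torsion in the homotopy groups of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55Q52, 55P35; Secondary 03D35, 55Q05}

\begin{abstract}
F\'elix, Halperin and Thomas asked whether the torsion in the homotopy groups of a finite complex is as regular as the rational part. We show that their quantitative theorems have no analogue for the number of $\Zpt$-summands, for any $p\geq 5$ and $t\geq 2$. This number can jump by an almost exponential factor infinitely often, and its exponential growth rate can be uncomputable. For $t\geq 4$ it is undecidable whether such summands occur at all. These results come from a realization theorem: a large class of infinite wedges of mod $p^t$ Moore spaces can be reproduced by finite complexes of dimension at most $41$, after looping and up to Moore spaces of smaller order.
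\end{abstract}

\maketitle

\section{Introduction}

Each homotopy group of a simply connected finite $CW$-complex $Y$ is a finite direct sum of cyclic groups. As in \cite{BH}, we write $\operatorname{rank}_0(\pi_i(Y))$ for the number of infinite summands and $\rk(\pi_i(Y))$ for the number of summands of order $p^t$.

The first of these numbers behaves very regularly. If it is nonzero for infinitely many $i$, then F\'elix, Halperin and Thomas \cite{FHT2} proved that there is an $\alpha>0$ with
\[
\sum_{i=N+2}^{N+\dim Y}\operatorname{rank}_0(\pi_i(Y))=e^{(\alpha+o(1))N}.
\]
They later gave explicit error bounds, which allow $\alpha$ to be estimated from finitely many of the ranks \cite{FHT3}. Moreover, the homotopy groups in degrees below $3\dim Y$ decide whether this exponential growth takes place \cite[\S\S32--33]{FHT1}. They raised the following question, which was taken up in \cite[Question 1.8]{HW} and \cite[Question 1.1]{BH}.

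\begin{question}\label{question}
Does the torsion in $\pi_i(Y)$ obey similar laws as $i\to\infty$?
\end{question}

The work on this question has produced positive evidence. Exponential growth of $\rk$, called \emph{$\Zpt$-hyperbolicity}, is known for many spaces \cite{HW,Boy1,Boy2,HT,Hua,BCHST}. Under a homological hypothesis, Boyde and Huang \cite{BH} obtained lower bounds of the shape $c\varphi^N/N$ with $\varphi$ an explicit algebraic number. Burklund and Senger \cite{BS}, completing work of Henn and Iriye, showed that the total rank of the $p$-local homotopy groups has the same exponential growth rate as mod $p$ loop space homology.

In this paper we give a negative answer to the quantitative form of Question \ref{question} for $\rk$, whenever $p\geq5$ and $t\geq 2$. In general there is no formula of the shape $c\varphi^N/N$, no computable error term, and no way to compute $\varphi$.

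\subsection{Results via Moore spaces}

Let $P^m(p^t)=S^{m-1}\cup_{p^t}e^m$. Call a function $a:\Z^+\to\Z_{\geq0}$ \emph{computable in linear space} if a deterministic Turing machine, given $k$, writes $a(k)$ in binary using $O(k)$ tape cells. Our main theorem says that a finite complex can imitate an infinite wedge with any such multiplicities.

\begin{theorem}\label{main}
Let $p\geq5$ be prime, let $t\geq2$, and put $r=\lceil t/2\rceil$. Let $a$ be computable in linear space, let $\lambda\in\Z^+$, and put
\[
W=\bigvee_{k\geq1}\ \bigvee_{\lambda^ka(k)}P^{4k+40}(p^t).
\]
There is a simply connected finite $CW$-complex $X$ of dimension at most $41$, with $p$-torsion reduced homology, such that
\[
\Omega X\simeq\Omega W\times\prod_\beta\Omega P^{m_\beta}(p^{s_\beta}),
\]
where the product is of finite type and each $s_\beta$ is $1$ or $r$. If $t\geq4$, then
\[
\rk(\pi_N(X))=\rk(\pi_N(W))\qquad\text{for all }N.
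\]
If $t=2$ or $3$, then
\[
0\leq\rk(\pi_N(X))-\rk(\pi_N(W))=O\big((K\lambda)^{N/6}\big),
\]
where $K$ depends only on $a$.
\end{theorem}

The parameter $\lambda$ is only needed for $t=2,3$, where taking it large makes the last error negligible. For the rest of the introduction, fix $p\geq5$ and $t\geq2$. The complexes in the corollaries are all supplied by Theorem \ref{main}.

Our first application shows that, infinitely often, a single homotopy group can contain almost exponentially more $\Zpt$-summands than all the earlier ones together.

\begin{corollary}\label{jumps}
Let $g:\Z^+\to\Z^+$ be computable, non-decreasing and unbounded. There is a finite complex $X$ with
\[
\limsup_{N\to\infty}\frac1N\log\rk(\pi_N(X))=\log\varphi>0,
\]
and a constant $c>0$, such that for infinitely many $N$ we have both
\[
\rk(\pi_N(X))\geq\frac{c\,\varphi^N}{\log N}
\qquad\text{and}\qquad
\sum_{i<N}\rk(\pi_i(X))\leq\varphi^Ne^{-N/g(N)}.
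\]
\end{corollary}

Thus the estimate $\varphi^N/N$ fails from above and from below for the same complex. It can also fail when there are no jumps of this kind.

\begin{corollary}\label{stretched}
For each rational number $0<\vartheta<1$ there are a finite complex $X$ and $\varphi>1$ such that
\[
\log\sum_{i=N}^{N+3}\rk(\pi_i(X))=N\log\varphi-\Theta(N^\vartheta).
\]
\end{corollary}

\subsection{Results via computability}

A real number is \emph{lower semicomputable} if it is the limit of a computable increasing sequence of rationals. Such a number need not be computable.

\begin{corollary}\label{rates}
Let $\gamma>0$ be lower semicomputable. For every sufficiently large $\lambda\in\Z^+$, and for every $\lambda\in\Z^+$ if $t\geq4$, there is a finite complex $X$ with
\[
\lim_{N\to\infty}\frac1N\log\sum_{i=N}^{N+3}\rk(\pi_i(X))=\gamma+\frac14\log\lambda .
\]
In particular, the exponential growth rate of the $\Zpt$-summands can be uncomputable.
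\end{corollary}

The homotopy groups of $X$ are computable \cite{Bro}. So, when $\gamma$ is uncomputable, the error in this limit is not bounded by any computable function tending to zero.

\begin{corollary}\label{undecidable}
Let $t\geq4$. No algorithm decides, given a simply connected finite complex $X$ of dimension at most $41$, whether $X$ is $\Zpt$-hyperbolic. Nor does any algorithm decide whether $\pi_*(X)$ has a $\Zpt$-summand.
\end{corollary}

The closest earlier work is that of Anick \cite{Ani1,Ani2} and L\"ofwall and Roos \cite{LR}, who encoded finitely presented algebras in the rational loop space homology of finite complexes. Anick \cite{Ani3} and Avramov \cite{Avr} used this method to produce torsion of all orders. From this work we borrow the idea of viewing an algebra as a module over a product of two free algebras. Our encoding of machines by relations goes back to Post \cite{Post}, and Corollary \ref{rates} is in the spirit of the work of Hochman and Meyerovitch \cite{HM} on entropies.

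Applied directly, such an encoding cannot control growth, since the space which stores the tape has at least as much homotopy as the output of the computation. We get around this by storing the tape in mod $p^r$ Moore spaces and arranging for the output to be the homology of a Bockstein. The output then appears with order $p^t$, where the tape contributes little or nothing.

We also record what is not proved. We say nothing about $t=1$, the total $p$-rank, or the primes $2$ and $3$. The jumps in Corollary \ref{jumps} are subexponential, and we do not know whether $\frac1N\log\sum_{i\leq N}\rk(\pi_i(X))$ converges for every $\Zpt$-hyperbolic finite complex. Our complexes are rationally contractible, so they do not bear on the conjecture \cite[Conjecture 1.6]{HT} that rational hyperbolicity implies $\Zpt$-hyperbolicity.

The paper is organized as follows. Section \ref{algebra} contains the algebra: Subsection \ref{machines} turns a machine into an algebra, and Subsection \ref{modules} turns the algebra into a finitely presented differential module. In Section \ref{topology} we realize this module and prove the results above.

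\section{Algebra}\label{algebra}

Fix $p$, $t$, $r$, $a$ and $\lambda$ as in Theorem \ref{main}. Put
\[
R=\Z/p^r,\qquad j=2r-t\in\{0,1\}.
\]
When $j=0$, a quotient by $p^j$ is zero.

\subsection{Machines and algebras}\label{machines}

Choose $b$ with $a(k)\leq b^k$ for all $k$, and let $A=\{1,\dots,\lambda\}\times\{0,\dots,b-1\}$. Let $\LL$ be the set of nonempty words $w$ in $A$ whose second coordinates, read as a number in base $b$, are less than $a(|w|)$. Then $\LL$ has exactly $\lambda^ka(k)$ words of length $k$, and membership in $\LL$ can be decided in linear space.

By tape compression, we may decide membership without leaving the cells occupied by the input. More precisely, there are a finite work alphabet $C$ with a blank symbol, a finite set of states $Q$, and a deterministic machine with tape alphabet
\[
\Gamma_0=(A\times C)\sqcup\{\lm,\rtm\}
\]
as described below. We regard a word in $A$ as a word in $\Gamma_0$ with blank $C$-coordinates. The \emph{frame} of a word in $\Gamma_0$ is obtained by forgetting its $C$-coordinates.

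The state is written to the left of the scanned letter. For each $s\in Q$ and $c\in\Gamma_0$ there is at most one instruction, of the form
\[
s\,c\longrightarrow c'\,s'\qquad\text{or}\qquad d\,s\,c\longrightarrow s'\,d\,c'\quad(\text{for all }d\in\Gamma_0),
\]
where $c$ and $c'$ have the same frame. We require two further properties.
\begin{itemize}
\item[(M1)] The machine starts in a state $s_0$, scanning $\lm$. It first moves right through a set of \emph{checking states}, without changing the tape, and it halts if it meets a non-blank $C$-coordinate. It leaves the checking states only on reaching $\rtm$, and never returns to them.
\item[(M2)] There is a non-checking state $s_+$ with no instructions. For a word $w$ in $A$, the machine reaches $s_+$ from $s_0{\lm}w{\rtm}$ if and only if $w\in\LL$.
\end{itemize}
The machine ignores the first coordinate of $A$, so $C$ and $Q$ do not depend on $\lambda$. Put $\Gamma=\Gamma_0\sqcup Q\sqcup\{q\}$, where $q$ is a new letter. Then
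\begin{equation}\label{size}
|\Gamma|\leq K_0\lambda,\qquad\text{with $K_0$ depending only on $a$.}
\end{equation}

Let $B_1$ be the quotient of the free algebra $R\langle\Gamma\rangle$ by the following relations:
\begin{itemize}
\item[(i)] $qc=cq$ for $c\in\Gamma$, and $qs=0$ for $s\in Q\cup\{q\}$;
\item[(ii)] $c{\lm}=0$ and ${\rtm}c=0$ for $c\in\Gamma_0$;
\item[(iii)] $q{\lm}=s_0{\lm}$;
\item[(iv)] the two sides of each instruction are equal;
\item[(v)] $p^js_+=0$.
\end{itemize}
Let $B_0$ be the quotient of $R\langle\Gamma\rangle$ by (ii) and the letters of $Q\cup\{q\}$. It is free over $R$ on the words in $\Gamma_0$ in which $\lm$ occurs only as the first letter and $\rtm$ only as the last. We call these the \emph{basis words}. Finally let $B_2=B_1/(q)$.

By (i) and (ii), the formula $\theta(u)=qu$ defines a map of $R\langle\Gamma\rangle$-bimodules $\theta:B_0\to B_1$, whose image is the ideal $(q)$.

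Each relation either identifies two words or annihilates a multiple of a word. Hence $B_1$ is a direct sum of cyclic modules, one for each class of identified words, and each of them is $R$, $R/p^j$ or $0$.

\begin{lemma}\label{theta}
For distinct basis words $u$, the words $qu$ lie in distinct classes. The summand generated by $qu$ is $R/p^j$ if $u={\lm}w{\rtm}$ with $w\in\LL$, and is $R$ otherwise.
\end{lemma}

\begin{proof}
Every word in the class of $qu$ has exactly one letter from $Q\cup\{q\}$, and deleting that letter leaves a word with the same frame as $u$. So no word in the class is annihilated by (i) or (ii), and basis words with different frames give different classes.

Fix the frame, and consider the graph formed by these words. For each word $v$ in $\Gamma_0$, we treat all the words obtained by inserting $q$ in $v$ as a single vertex $[v]$. The edges are given by (iii), directed from left to right, and by (iv), directed as the machine runs. Since $\lm$ occurs only as the first letter and the machine is deterministic, every vertex has at most one outgoing edge. Therefore two vertices lie in the same class exactly when their forward orbits meet. As $s_+$ has no instructions, the class of $[u]$ contains a word involving $s_+$ exactly when the forward orbit of $[u]$ reaches one. By (M1) and (M2), this happens exactly when $u={\lm}w{\rtm}$ with $w\in\LL$. This proves the second statement.

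Now let $u\neq u'$ have the same frame. One of them, say $u$, has a non-blank $C$-coordinate. By (M1), every vertex after $[u]$ in its orbit has a checking state and tape $u$. Every vertex in the orbit of $[u']$ with a checking state has tape $u'$. So the two orbits are disjoint.
\end{proof}

\subsection{Modules with differentials}\label{modules}

Let $\Lambda=R[\delta]/(\delta^2)$ with $|\delta|=-1$. Consider the differential graded algebra
\[
U=R\langle x_c,y_c:c\in\Gamma\rangle\otimes R\langle x'_c,y'_c:c\in\Gamma\rangle,
\]
in which $|x_c|=|x'_c|=4$, $|y_c|=|y'_c|=3$, $\delta x_c=y_c$ and $\delta x'_c=y'_c$. We give every generator \emph{weight} $1$. A \emph{free} differential right $U$-module is a direct sum of modules $\Lambda h\otimes U$, with $h$ homogeneous for degree and weight.

\begin{proposition}\label{presentation}
There is a map $\partial:F_1\to F_0$ of finitely generated free differential $U$-modules, preserving degree and weight, with the following properties.
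\begin{itemize}
\item[(a)] The generators of $F_0$ have degrees $26$, $27$ and $32$. Those of $F_1$ have degree at most $40$, and there are at most $c_0|\Gamma|^3$ of them, where $c_0$ is an absolute constant.
\item[(b)] All weights are non-negative, and the parts of $F_0$ and $F_1$ of weight $k$ lie in degrees between $24+3k$ and $28+4k$.
\item[(c)] As a $\Lambda$-module, the cokernel of $\partial$ is a direct sum of copies of $\Lambda$ and of $\Lambda/p^j$, together with one copy of $\Lambda/p^j\delta$, generated in degree $4|w|+40$, for each $w\in\LL$. All these summands are homogeneous for weight.
\end{itemize}
\end{proposition}

\begin{proof}
Any $R\langle\Gamma\rangle$-bimodule is a right $U$-module: let $x_c$ multiply by $c$ on the right, let $x'_c$ multiply by $c$ on the left, and let $y_c$ and $y'_c$ act as zero.

We claim that a quotient algebra $R\langle\Gamma\rangle/(\rho_1,\dots,\rho_l)$ is then the cyclic $U$-module with generator $h$ and the finitely many relations
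\begin{equation}\label{cyclic}
hx_c=hx'_c,\qquad hy_c=hy'_c=0,\qquad h\rho_i(x)=0 .
\end{equation}
Indeed, the two tensor factors of $U$ commute, so the first relations imply
\[
hx_{c_1}\cdots x_{c_k}=hx'_{c_k}\cdots x'_{c_1}.
\]
The left side of this equation is killed by each $y'_c$, and the right side by each $y_c$. Multiplying by $x'_c$ gives $hx_cx_{c_1}\cdots x_{c_k}$. So the first three families in \eqref{cyclic} present the bimodule $R\langle\Gamma\rangle$, and the last family kills the ideal generated by the $\rho_i$.

Now put
\[
M=B_0h_0\oplus B_1h_1\oplus B_2h_2,
\]
where $h_0,h_1,h_2$ have degrees $32,27,26$ and weights $1,0,0$. Define a differential by
\[
\delta(uh_0)=\theta(u)h_1,\qquad\delta(uh_1)=uh_2,\qquad\delta(uh_2)=0 .
\]
Then $\delta^2=0$, and $M$ is a differential $U$-module. It is presented by the generators $h_i$, the relations \eqref{cyclic} for each $B_i$, and the three relations
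\[
\delta h_0=h_1x_q,\qquad\delta h_1=h_2,\qquad\delta h_2=0.
\]
Let $\partial$ be this presentation. The defining relations of $B_0$ have length at most $2$, those of $B_1$ and $B_2$ have length at most $3$, and all are homogeneous in length. This gives (a) and (b).

For (c), apply Lemma \ref{theta}. For each basis word $u$, the elements $uh_0$ and $\theta(u)h_1$ span a $\Lambda$-summand of $M$. It is $\Lambda/p^j\delta$ if $u={\lm}w{\rtm}$ with $w\in\LL$, in which case $|uh_0|=4|w|+40$. Otherwise it is $\Lambda$. The remaining cyclic summands of $B_1h_1$ are carried isomorphically by $\delta$ to those of $B_2h_2$, and contribute copies of $\Lambda$ and $\Lambda/p^j$.
\end{proof}

\section{Topology}\label{topology}

\subsection{Moore spectra}

Let $\MM=S^0\cup_{p^r}e^1$ be the Moore spectrum. Homology is reduced, has coefficients in $R$ unless stated otherwise, and is a $\Lambda$-module through the Bockstein. In particular $H_*(\MM)$ is free of rank one over $\Lambda$.

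Since $p\geq5$, the first positive stem containing $p$-torsion is at least $7$. The cofibre sequences defining $\MM$ therefore give
\begin{equation}\label{ends}
[\Sigma^i\MM,\MM]=
\begin{cases}
R& i=0,-1,\\
0& i=1,2\text{ or }i\leq-2.
\end{cases}
\end{equation}
The nonzero groups are generated by the identity and by the Bockstein $\delta$. As $p^r$ is null on $\MM$, we may fix an equivalence $\MM\wedge\MM\simeq\MM\vee\Sigma\MM$.

Call a spectrum \emph{framed} if it comes with an equivalence to a finite wedge of suspensions of $\MM$. If $Z$ is framed, the fixed equivalence frames $Z\wedge\MM$. By induction it frames $Z\wedge\MM^{\wedge k}$, working from left to right. A map of framed spectra is a matrix with entries in the groups $[\Sigma^i\MM,\MM]$, and we call it \emph{standard} if the entries with $i>0$ vanish. Sums and composites of standard maps are standard. By \eqref{ends}, homology gives a bijection from standard maps to maps of graded $\Lambda$-modules.

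\begin{lemma}\label{standard}
If $f$ is standard, then so is $f\wedge1_{\MM}$. If $Z$ is framed, then every permutation of the last $k$ factors of $Z\wedge\MM^{\wedge k}$ is standard.
\end{lemma}

\begin{proof}
An entry of $f$ of degree $i\leq0$ contributes entries of degree at most $i+1$ to $f\wedge1_\MM$. These vanish in degree $1$ by \eqref{ends}.

The swap of the last two factors of $\MM\wedge\MM\wedge\MM$ has entries of degree at most $2$, so it is standard by \eqref{ends}. Hence so is the swap on $Z\wedge\MM\wedge\MM$. By the first statement, every adjacent transposition is standard, and these generate the symmetric group.
\end{proof}

\begin{lemma}\label{cofibre}
Let $f$ be a standard map such that the cokernel of $H_*(f)$ is a direct sum of copies of $\Lambda$, $\Lambda/p^j$ and $\Lambda/p^j\delta$. Then the cofibre of $f$ is a wedge of Moore spectra. It has one mod $p^t$ summand, with top cell in dimension $m$, for each copy of $\Lambda/p^j\delta$ generated in degree $m$. All its other summands are mod $p$ or mod $p^r$ Moore spectra.
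\end{lemma}

\begin{proof}
The graded ring $\Lambda$ is local. So, after changing bases, $H_*(f)$ is the direct sum of a minimal presentation of its cokernel, an isomorphism, and a map from a free module to zero. The changes of basis are realized by standard equivalences. Hence, apart from trivial summands, the cofibre of $f$ is a wedge of suspensions of $\MM$ and of the cofibres of
\[
p^j:\MM\to\MM\qquad\text{and}\qquad p^j\delta:\Sigma^{-1}\MM\to\MM .
\]
The first cofibre is trivial if $j=0$, and is a wedge of two mod $p$ Moore spectra if $j=1$. The second has cells only in dimensions $0$ and $1$. It is the Moore spectrum of the group
\[
\langle u,v\mid p^ru=0,\ p^rv=p^ju\rangle\cong\Z/p^{2r-j}\oplus\Z/p^j ,
\]
and $2r-j=t$.
\end{proof}

\subsection{The finite complex}

Put $P=\bigvee_{c\in\Gamma}P^4(p^r)$ and $G=JP\times JP$, where $J$ is the James construction. Then $BG\simeq\Sigma P\times\Sigma P$, and the unreduced homology of $G$, with its Bockstein, is $U$. Let
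\[
Z=\bigvee_{k,l\geq0}P^{\wedge k}\wedge P^{\wedge l},
\]
and let $\kappa:Z\wedge Z\to Z$ concatenate the two kinds of factors separately. Then $H_*(Z)=U$, and $\kappa$ induces the multiplication.

We need a form of James's splitting which respects products. Choose a right inverse $\iota:\Sigma P\to\Sigma(P_+)$ of the collapse map. On each summand of $\Sigma^2Z$, apply $\iota$ to the factors $P$ one at a time, and then multiply in $G$. This defines a map
\[
\sigma:\Sigma^2Z\longrightarrow\Sigma^2(G_+).
\]
It is a homology isomorphism by the Bott--Samelson theorem, hence a homotopy equivalence.

Up to homotopy, $\sigma$ does not depend on the order in which the factors are treated. To see this, note that either of the two suspension coordinates may be used for $\iota$. The two choices are homotopic, because the swap of the coordinates is homotopic to a reflection in the unused one. Moreover, two applications of $\iota$ which use different coordinates and different factors commute.

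\begin{proposition}\label{fibre}
There is a homotopy fibration $E\to X\to BG$ with a section, in which $X$ is a simply connected finite complex of dimension at most $41$ with $p$-torsion reduced homology, and
\[
E\simeq W\vee W'.
\]
Here $W'$ is a finite type wedge of mod $p$ and mod $p^r$ Moore spaces. Moreover, $X$ is obtained from $BG$ by attaching at most $c_1|\Gamma|^3$ cells, all of dimension at least $25$, where $c_1$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $\partial:F_1\to F_0$ be as in Proposition \ref{presentation}. For $i=0,1$, let $V_i$ be a wedge with one summand $P^{m-2}(p^r)$ for each generator of $F_i$ of degree $m$. Then $F_i=H_*(\Sigma^2V_i\wedge Z)$. The space $V_i\wedge Z$ is a wedge of pieces indexed by weight, and each piece is stably framed.

The restriction of $\partial$ to the generators of $F_1$ is realized by a unique weight-preserving standard stable map $V_1\to V_0\wedge Z$. Since $\dim V_1\leq38$ and $V_0\wedge Z$ is $22$-connected, this comes from a weight-preserving map of spaces
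\[
\psi:V_1\longrightarrow V_0\wedge Z.
\]
Put $E_i=\Sigma^2V_i\wedge G_+$, with its right $G$-action. The composite of $\Sigma^2\psi$ with $\sigma$ is a map $\Sigma^2V_1\to E_0$. It extends to a based $G$-map $f:E_1\to E_0$. Let $E$ be the mapping cone of $f$, and let $X$ be the Borel construction on $E$.

As $G$ is connected, there is a homotopy fibration $E\to X\to BG$, and the base point of $E$ gives a section. The Borel construction on $E_i$ is $BG\vee\Sigma^2V_i$. Therefore $X$ is the mapping cone of a map
\begin{equation}\label{attach}
\Sigma^2V_1\longrightarrow BG\vee\Sigma^2V_0 .
\end{equation}
With Proposition \ref{presentation}(a) and (b), this gives all the claims about $X$.

It remains to identify $E$. Let $f'$ be the double suspension of
\[
V_1\wedge Z\xrightarrow{\psi\wedge1}V_0\wedge Z\wedge Z\xrightarrow{1\wedge\kappa}V_0\wedge Z.
\]
We claim that $f\circ\sigma\simeq\sigma\circ f'$. The map $\psi$ does not involve the suspension coordinates, so it commutes with the applications of $\iota$ to the original copy of $Z$. Hence $f\circ\sigma$ consists of applying $\psi\wedge 1$, then applying $\iota$ to every factor $P$ of $Z\wedge Z$, and then multiplying in $G$. This differs from $\sigma\circ f'$ only in the order of the applications of $\iota$, which proves the claim.

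So $E$ is equivalent to the cofibre of $f'$. As $f'$ preserves weight, this cofibre is a wedge $\bigvee_{k\geq0}E(k)$, where $E(k)$ is the cofibre in weight $k$. In each weight, $f'$ is stably the composite of a map obtained by smashing $\psi$ with Moore spectra and a permutation of factors. It is therefore standard by Lemma \ref{standard}, and it induces $\partial$ in homology. Lemma \ref{cofibre} and Proposition \ref{presentation}(c) now identify the stable type of $E(k)$ with that of a wedge of Moore spaces.

By Proposition \ref{presentation}(b), the cells of $E(k)$ lie in dimensions between $24+3k$ and $29+4k$. By the Freudenthal suspension theorem, $E(k)$ is equivalent to that wedge as a space. In total there is one summand $P^{4|w|+40}(p^t)$ for each $w\in\LL$, and these make up $W$. The other summands make up $W'$.
\end{proof}

\subsection{Counting summands}

We use two results from the literature. The first is Neisendorfer's theorem \cite{Nei1} that, for $p$ odd and $m\geq3$,
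\begin{equation}\label{exponent}
p^{s+1}\,\pi_*(P^m(p^s))=0 .
\end{equation}
The second is the theorem of Burklund and Senger \cite[Appendix A]{BS} that, for a simply connected space $Y$ of finite type,
\begin{equation}\label{BSbound}
\dim(\pi_N(Y)\otimes\Fp)\leq e^{O(\log^3N)}\sum_{i\leq N-1}\dim H_i(\Omega Y;\Fp).
\end{equation}
We also use the Hilton--Milnor theorem, and the fact that for $p$ odd and $s\leq s'$ the space $P^m(p^s)\wedge P^n(p^{s'})$ is a wedge of two mod $p^s$ Moore spaces; see \cite{Nei2}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be as in Proposition \ref{fibre}. The section gives $\Omega X\simeq\Omega E\times\Omega\Sigma P\times\Omega\Sigma P$. Since $W'$ is a suspension, the pinch map $W\vee W'\to W$ gives
\[
\Omega E\simeq\Omega W\times\Omega\big(W'\vee(W'\wedge\Omega W)\big).
\]
By James's splitting, $W'\vee(W'\wedge\Omega W)$ is a wedge of mod $p$ and mod $p^r$ Moore spaces. Repeated use of the Hilton--Milnor theorem now gives the stated decomposition of $\Omega X$.

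If $t\geq4$ then $r+1<t$. By \eqref{exponent}, the factors $\Omega P^{m_\beta}(p^{s_\beta})$ then contribute no $\Zpt$-summands.

For the remaining cases we use only that $r<t$. In degrees at most $2m-4$, the homotopy groups of $P^m(p^s)$ are stable, hence killed by $p^s$. So the factor indexed by $\beta$ can contribute a $\Zpt$-summand to $\pi_N(X)$ only if $m_\beta-2<N/2$. The number of such factors is at most
\[
\sum_{i<N/2}\dim H_i(\Omega X;\Fp).
\]
The space $BG$ has $4|\Gamma|$ cells of dimension $4$ or $5$, and $4|\Gamma|^2$ cells of dimension at least $8$. Take $z=(c_2|\Gamma|)^{-1/3}$ with $c_2$ a large absolute constant. Then the sum of $z^{\dim e-1}$ over the positive-dimensional cells $e$ of $X$ is at most
\[
4|\Gamma|z^3+4|\Gamma|^2z^7+c_1|\Gamma|^3z^{24}\leq\tfrac12 .
\]
The Adams--Hilton model therefore gives $\dim H_i(\Omega X;\Fp)\leq2(c_2|\Gamma|)^{i/3}$.

Every $P^{m_\beta}(p^{s_\beta})$ is a retract of the single space $\bigvee_{m\geq3}(P^m(p)\vee P^m(p^r))$. The mod $p$ loop space homology of this space has dimension at most $5^i$ in degree $i$. By \eqref{BSbound}, each factor therefore contributes $O(6^N)$ summands to $\pi_N(X)$, uniformly in $\beta$. The total contribution is $O\big(6^N(c_2|\Gamma|)^{N/6}\big)$, and \eqref{size} completes the proof.
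\end{proof}

For the corollaries we need two estimates for $W$. The bottom homotopy groups of the wedge summands give
\begin{equation}\label{lower}
\rk(\pi_{4k+39}(W))\geq\lambda^ka(k).
\end{equation}
In the other direction we use \eqref{BSbound}, together with the Bott--Samelson formula
\begin{equation}\label{upper}
\sum_{m\geq0}\dim H_m(\Omega W;\Fp)\,z^m=\frac1{1-T(z)},
\qquad
T(z)=\sum_{k\geq1}\lambda^ka(k)\big(z^{4k+38}+z^{4k+39}\big).
\end{equation}
In each of the next three proofs, $a$ does not depend on $\lambda$, and $\varphi\geq\lambda^{1/4}$. If $t=2$ or $3$, we take $\lambda$ so large that the error in Theorem \ref{main} is $O(\varphi^Ne^{-2N})$. It then suffices to make the estimates for $W$.

\begin{proof}[Proof of Corollary \ref{jumps}]
Define a computable sequence $k_1=2<k_2<\cdots$ as follows. Given $k_i$, search for an integer $n$ with $g(n)\geq ik_i$. Let $k_{i+1}$ be a power of $2$ which exceeds both $n$ and $k_i^2$, and which is so large that the whole computation up to writing it down takes at most $k_{i+1}$ steps. Put
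\[
a(k_i)=2^{k_i-i},\qquad a(k)=0\quad\text{for all other }k.
\]
This function is computable in linear space, since on input $k$ we need only run the procedure for $k$ steps.

Put $\varphi=(2\lambda)^{1/4}$ and $N_i=4k_i+39$. Since $2^i\leq2\log_2k_i$, the inequality \eqref{lower} gives
\[
\rk(\pi_{N_i}(W))\geq\varphi^{N_i-39}\,2^{-i}\geq\frac{c\,\varphi^{N_i}}{\log N_i}.
\]
We also have $T(1/\varphi)\leq2\varphi^{-38}\leq\frac14$. By \eqref{upper}, $\dim H_m(\Omega W;\Fp)\leq2\varphi^m$. Together with \eqref{BSbound}, these estimates prove the statement about the upper limit.

Now let $N=N_{i+1}$, and let $T_i$ be the part of $T$ coming from $k_1,\dots,k_i$. It is a polynomial of degree $N_i$, and it agrees with $T$ in degrees at most $N-2$. Put $\eta=(\log2)/N_i$. Then
\[
T_i(e^\eta/\varphi)\leq2\,T(1/\varphi)\leq\tfrac12 .
\]
Hence $\dim H_m(\Omega W;\Fp)\leq2\varphi^me^{-\eta m}$ for $m\leq N-2$. For large $i$ we have $\varphi e^{-\eta}>1$ and $\eta\geq1/(10k_i)$, so \eqref{BSbound} gives
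\[
\sum_{l<N}\rk(\pi_l(W))\leq\varphi^N\exp\Big(O(\log^3N)-\frac N{10k_i}\Big).
\]
By construction, $N/k_i\geq\sqrt N$ and $N/g(N)\leq N/(ik_i)$. So for large $i$ the right side is at most $\frac12\varphi^Ne^{-N/g(N)}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stretched}]
Choose a rational $\varepsilon>0$ with $2\varepsilon\sum_{k\geq1}2^{-k^\vartheta/2}\leq\frac12$. Put
\[
a(k)=\big\lfloor\varepsilon\,2^{k-\lceil k^\vartheta\rceil}\big\rfloor,\qquad\varphi=(2\lambda)^{1/4}.
\]
The lower bound follows from \eqref{lower}, because any four consecutive degrees include one of the form $4k+39$.

For the upper bound, expand $1/(1-T)$ in powers of $T$. A term of degree $m$ arises from a sequence $k_1,\dots,k_l$ with $\sum k_i\geq m/43$, and for such a sequence $\sum k_i^\vartheta\geq(m/43)^\vartheta$. Hence
\[
\varphi^{-m}\dim H_m(\Omega W;\Fp)\leq2^{-(m/43)^\vartheta/2}\sum_{l\geq0}\Big(2\varepsilon\sum_{k\geq1}2^{-k^\vartheta/2}\Big)^l\leq2\cdot2^{-(m/43)^\vartheta/2}.
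\]
Now apply \eqref{BSbound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
Fix an algorithm which lists an increasing sequence of positive rationals converging to $4\gamma/\log2$. Let $\gamma_k$ be the last term it lists within $k$ steps, or $0$ if there is none. Then
\[
a(k)=\left\lfloor\frac{2^{\lfloor k\gamma_k\rfloor}}{4k^2}\right\rfloor
\]
is computable in linear space. It satisfies $a(k)\leq e^{4\gamma k}/(4k^2)$ and $\frac1k\log a(k)\to4\gamma$.

Put $\varphi=e^\gamma\lambda^{1/4}$. Then $T(1/\varphi)\leq\sum_k1/(2k^2)<1$, so $\dim H_m(\Omega W;\Fp)=O(\varphi^m)$ by \eqref{upper}. Now \eqref{BSbound} bounds the upper limit by $\log\varphi$, and \eqref{lower} bounds the lower limit from below by the same number.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undecidable}]
Given a Turing machine, let $a(k)$ be $1$ if it halts on empty input within $k$ steps, and $0$ otherwise. Take $\lambda=1$.

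The resulting complex $X$ can be produced algorithmically. Indeed, the machine of Subsection \ref{machines} and the presentation $\partial$ can be written down explicitly. Each relation involves a bounded number of letters, so up to renaming letters the relations have only finitely many shapes, independently of the machine. The component of \eqref{attach} belonging to a relation depends only on its shape. We may therefore fix simplicial representatives for these finitely many maps once and for all, and assemble $X$ from them.

If the machine never halts, then $W$ is a point, and by Theorem \ref{main} the groups $\pi_*(X)$ have no $\Zpt$-summand. If it halts, then $W$ has a retract $P^m(p^t)$, which is $\Zpt$-hyperbolic by \cite[Theorem 1.6]{HW}. Then so is $X$. Either algorithm would therefore solve the halting problem.
\end{proof}

\end{document}
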